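\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\title{Short proofs of two theorems on unbalanced partition relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}

\newcommand{\forces}{\Vdash}
\newcommand{\restrict}{\mathord{\upharpoonright}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sa}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\MA}{\mathrm{MA}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\suppt}{suppt}
\DeclareMathOperator{\add}{add}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Raghavan and Todorcevic on relations of the form $\lambda\rightarrow(\lambda,\alpha)^2$.
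The first says that a $\kappa^+$-Suslin tree yields $\kappa^+\not\rightarrow(\kappa^+,\log_\kappa(\kappa^+)+2)^2$, for any infinite cardinal $\kappa$.
The second says that a measurable cardinal yields a model of $\MA(\sigma\text{-linked})$ in which $\bb=\cc$ and $\bb\rightarrow(\bb,\alpha)^2$ for every $\alpha<\omega_1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about colorings of pairs with two colors, and about how long a homogeneous set of the second color must be when the first color has no homogeneous set of full size.
The general theory can be found in \cite{EHMR}.

\begin{Def}
Let $c:[Y]^2\rightarrow 2$. A set $X\subset Y$ is \emph{$i$-homogeneous} if $c$ takes only the value $i$ on $[X]^2$.
For ordinals $\alpha,\beta,\gamma$, we write $\alpha\rightarrow(\beta,\gamma)^2$ if every $c:[\alpha]^2\rightarrow 2$ has a $0$-homogeneous set of order type $\beta$ or a $1$-homogeneous set of order type $\gamma$.
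\end{Def}

The Erd\H{o}s--Dushnik--Miller theorem gives $\kappa\rightarrow(\kappa,\omega)^2$ for all infinite cardinals $\kappa$.
Erd\H{o}s and Rado raised $\omega$ to $\omega+1$ for regular uncountable $\kappa$, and proved $\kappa^+\rightarrow(\kappa^+,\log_\kappa(\kappa^+)+1)^2$, where $\log_\kappa(\kappa^+)$ is as in Definition~\ref{def:log} (see \cite{EHMR}).
Whether one more point can be added depends on the model.
The relation $\omega_1\rightarrow(\omega_1,\omega+2)^2$ fails under CH (Hajnal \cite{Haj}), under $\bb=\omega_1$ (Todorcevic \cite{T89}), and under the stick principle (Chen, Garti and Weinert \cite{CGW}).
On the other hand, Todorcevic \cite{T83} forced $\omega_1\rightarrow(\omega_1,\alpha)^2$ for all $\alpha<\omega_1$.

Raghavan and Todorcevic \cite{RT} proved two further theorems, one negative and one positive, and we give a simpler proof of each.
References to numbered statements of \cite{RT} follow its arXiv version.

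Their negative theorem is that $\kappa^+\not\rightarrow(\kappa^+,\log_\kappa(\kappa^+)+2)^2$ whenever there is a $\kappa^+$-Suslin tree.
Their coloring, which first appeared for $\omega_1$ in \cite{RT14}, attaches a function $f_s$ to each node $s$ and labels the immediate successors of $s$ by ordinals.
A pair $s<t$ gets color $1$ if the label leading from $s$ to $t$ is the value of $f_t$ at the first place where it differs from $f_s$.
In Section~\ref{sec:suslin} we keep this framework but use \emph{initial segments} of functions as labels.
With this change, each color is dealt with in one paragraph.
The elementary submodels and the case analysis of long chains in \cite{RT} are no longer needed.

Their positive theorem is that $\bb\rightarrow(\bb,\alpha)^2$ for all $\alpha<\omega_1$ is consistent with $\bb=\cc$ and $\MA(\sigma\text{-linked})$, relative to a measurable cardinal.
It has predecessors in Kunen's theorem that a real-valued measurable $\kappa$ satisfies $\kappa\rightarrow(\kappa,\alpha)^2$ for all $\alpha<\omega_1$ (see \cite[Section 4]{RT}), and in Todorcevic's work \cite{T86} on adding independent reals.
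The proof in \cite{RT} establishes the $\sigma$-bounded chain condition for all Fubini powers of a normal ideal, and then builds a homogeneous set along a chain of elementary submodels.
In Section~\ref{sec:measurable} we use the same model, but we verify only a weak intersection property, which follows from Rowbottom's theorem.
The homogeneous set then comes from one interpolation lemma, applied along a decreasing sequence of sets in a filter.
The general partition theorem for normal ideals \cite[Theorem 44]{RT} is a corollary.
We do not reprove the $\sigma$-bounded chain condition, since it is not needed.
The ideas that we retain from \cite{RT} are indicated where they occur, and no result of that paper is used.

\section{Notation}\label{sec:notation}

The symbol $\subset$ allows equality, $\cc=2^{\aleph_0}$, and $\bb$ is the least size of a subset of $\omega^\omega$ that is unbounded under eventual domination.
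For sets of ordinals, $a<b$ means that each member of $a$ is below each member of $b$.
We write $\beta<b$ for $\{\beta\}<b$, and similarly on the other side.

A \emph{$\kappa^+$-Suslin tree} is a tree of size $\kappa^+$ whose chains and antichains all have size at most $\kappa$.
Its levels have size at most $\kappa$, and the height $\hgt(s)$ of each node is less than $\kappa^+$.
Hence a set of nodes has size at most $\kappa$ exactly when its heights are bounded below $\kappa^+$.

A filter $\F$ on a regular uncountable cardinal $\kappa$ is \emph{normal} if it is proper, contains the final segments of $\kappa$, and is closed under diagonal intersections.
Such a filter is $\kappa$-complete.
It follows that if $C_a\in\F$ for every finite $a\subset\kappa$, then $\{\gamma<\kappa:\gamma\in C_a\text{ for all finite }a\subset\gamma\}\in\F$.
An ideal $\I$ is normal if its dual filter $\I^*$ is.

A poset is \emph{$\sigma$-linked} if it is a countable union of sets of pairwise compatible conditions, and $\MA(\sigma\text{-linked})$ is Martin's axiom for such posets.
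Conditions in a finite support iteration are regarded as functions with finite domain $\suppt(p)$, and $q\leq p$ means that $q$ extends $p$.
For basic facts on iterations we refer to \cite{Kun}.

\section{A coloring of a Suslin tree}\label{sec:suslin}

Throughout this section $\kappa$ is an infinite cardinal.

\begin{Def}\label{def:log}
$\log_\kappa(\kappa^+)$ is the least cardinal $\lambda$ such that $\kappa^\lambda>\kappa$.
\end{Def}

This $\lambda$ satisfies $\omega\leq\lambda\leq\kappa$, and by its minimality the set ${}^{<\lambda}\kappa$ has size $\kappa$.
We start with a standard pruning of the tree.

\begin{Lemma}\label{lem:prune}
After removing at most $\kappa$ nodes from a $\kappa^+$-Suslin tree, we may arrange that every node has $\kappa$ pairwise incomparable proper extensions.
\end{Lemma}

\begin{proof}
Remove the nodes that have at most $\kappa$ extensions.
The minimal such nodes form an antichain, so at most $\kappa$ nodes are removed.
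In the remaining tree, each node has $\kappa^+$ extensions.
So it has extensions on all higher levels, and since these do not form a chain, it has at least two on every sufficiently high level.

Given $s$, choose an increasing sequence $\langle\delta_i:i\leq\kappa\rangle$ in $\kappa^+$ such that $\delta_0=\hgt(s)$ and, for $i<\kappa$, each node on level $\delta_i$ has at least two extensions on level $\delta_{i+1}$.
Take $t>s$ on level $\delta_\kappa$.
For $i<\kappa$, take $t_i\not\leq t$ on level $\delta_{i+1}$ extending the predecessor of $t$ on level $\delta_i$.
The nodes $t_i$ are as required.
\end{proof}

\begin{Theorem}\label{thm:tree}
Let $\Sa$ be a $\kappa^+$-Suslin tree and let $\lambda=\log_\kappa(\kappa^+)$.
There is a coloring $c:[\Sa]^2\rightarrow 2$, equal to $0$ on incomparable pairs, such that
\begin{enumerate}
\item no subset of $\Sa$ of size $\kappa^+$ is $0$-homogeneous;
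\item no chain in $\Sa$ of order type $\lambda+2$ is $1$-homogeneous.
\end{enumerate}
\end{Theorem}

\begin{proof}
We may assume that $\Sa$ has been pruned as in Lemma~\ref{lem:prune}, since pairs containing a removed node can be given color $0$.
Put $\Sigma={}^{<\lambda}\kappa$.
Choose pairwise distinct functions $f_s\in{}^\lambda\kappa$ for $s\in\Sa$.
For each $s$, choose pairwise incomparable nodes $s^\sigma>s$ for $\sigma\in\Sigma$.
Give a pair $s<t$ color $1$ if there is $\sigma\in\Sigma$ such that
\[
s^\sigma\leq t,\qquad \sigma\subset f_t,\qquad \sigma\not\subset f_s.
\]
All other pairs get color $0$.

For (1), let $X\subset\Sa$ have size $\kappa^+$.
For $\sigma\in\Sigma$, put
\[
D_\sigma=\{s^\sigma:s\in X\text{ and }\sigma\not\subset f_s\}.
\]
The minimal elements of $D_\sigma$ form an antichain, and $|\Sigma|=\kappa$.
So there is $\delta<\kappa^+$ such that all minimal elements of all the sets $D_\sigma$ have height less than $\delta$.
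There are $\kappa^+$ nodes of height at least $\delta$ in $X$, so two of them are comparable, say $t<u$.
Since $f_t\neq f_u$, there is $\sigma\in\Sigma$ with $\sigma\subset f_t$ and $\sigma\not\subset f_u$.
Then $u^\sigma\in D_\sigma$, so $u^\sigma$ extends a minimal element $s^\sigma$ of $D_\sigma$, where $s\in X$ and $\sigma\not\subset f_s$.
Both $s^\sigma$ and $t$ lie below $u^\sigma$, and $\hgt(s^\sigma)<\delta\leq\hgt(t)$.
Hence $s^\sigma<t$, and $\sigma$ witnesses $c(\{s,t\})=1$.

For (2), suppose that $\langle s_i:i<\lambda+2\rangle$ is increasing and $1$-homogeneous.
For $i<\lambda$, only one of the nodes $s_i^\sigma$ lies below $s_{\lambda+1}$.
So a single $\sigma_i$ witnesses $c(\{s_i,s_j\})=1$ for all $j>i$.
Thus $\sigma_i\not\subset f_{s_i}$, while $\sigma_i\subset f_{s_j}$ for all $j>i$.
It follows that the $\sigma_i$, for $i<\lambda$, are pairwise distinct, and that each of them is an initial segment of both $f_{s_\lambda}$ and $f_{s_{\lambda+1}}$.
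But two distinct functions on $\lambda$ have fewer than $\lambda$ common initial segments.
\end{proof}

\begin{Theorem}[{\cite[Theorem 21]{RT}}]\label{thm:negative}
The existence of a $\kappa^+$-Suslin tree implies
\[
\kappa^+\not\rightarrow(\kappa^+,\log_\kappa(\kappa^+)+2)^2.
\]
\end{Theorem}

\begin{proof}
Well-order the tree level by level.
This ordering has type $\kappa^+$ and extends the tree order.
A $1$-homogeneous set for the coloring of Theorem~\ref{thm:tree} is a chain, so it has the same order type in both orderings.
\end{proof}

The proofs above make no essential use of the fact that $\kappa^+$ is a successor.
Let $\theta$ be regular and uncountable, and let $\mu$ and $\lambda\geq\omega$ be cardinals with $\mu^{<\lambda}<\theta\leq\mu^\lambda$.
Taking $\Sigma={}^{<\lambda}\mu$ and $f_s\in{}^\lambda\mu$, and pruning to get $|\Sigma|$ incomparable extensions, the same argument shows that a $\theta$-Suslin tree yields $\theta\not\rightarrow(\theta,\lambda+2)^2$.

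\section{A positive relation for $\bb$ from a measurable cardinal}\label{sec:measurable}

In this section $\kappa$ is regular and uncountable.
The following property is all that we carry from the forcing argument to the partition argument.

\begin{Def}\label{def:linked}
Let $\F$ be a normal filter on $\kappa$ and let $n<\omega$.
A set $Z\subset[\kappa]^{n+1}$ is \emph{positive} if it meets $[C]^{n+1}$ for every $C\in\F$.
Its \emph{section} at $\beta<\kappa$ is
\[
Z_\beta=\{e\in[\kappa]^n:\beta<e\text{ and }\{\beta\}\cup e\in Z\}.
\]
We say that $\F$ has \emph{linked sections} if for every $n<\omega$ and every positive $Z\subset[\kappa]^{n+1}$ there is $A\in[\kappa]^\kappa$ such that $Z_\beta\cap Z_\gamma\neq\emptyset$ for all $\beta<\gamma$ in $A$.
\end{Def}

For $n=0$ the requirement always holds, with $A=\{\beta:\{\beta\}\in Z\}$.

We use Rowbottom's theorem (see \cite[Section 7]{Kan}): if $\U$ is a normal measure on $\kappa$, $1\leq n<\omega$, and $f$ is a function on $[\kappa]^n$ with fewer than $\kappa$ values, then $f$ is constant on $[H]^n$ for some $H\in\U$.
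The same conclusion holds if instead $f(e)<\min(e)$ for all $e$.
To see this, apply the theorem for each fixed value of $\min(e)$, take a diagonal intersection, and use normality to make the resulting regressive function of $\min(e)$ constant.
Both versions also apply to functions defined only on $[H_0]^n$, where $H_0\in\U$.

\begin{Lemma}\label{lem:forcing}
Let $\U$ be a normal measure on $\kappa$.
Let $\langle\PP_\xi,\dot\QQ_\xi:\xi<\kappa\rangle$ be a finite support iteration of $\sigma$-linked posets with $|\PP_\xi|<\kappa$ for all $\xi<\kappa$, and let $G$ be generic for its limit $\PP$.
Then in $\V[G]$ the filter $\F$ generated by $\U$ is normal and has linked sections.
\end{Lemma}

\begin{proof}
The poset $\PP$ is c.c.c., and normality follows in the usual way.
If $p$ forces $\dot C_\xi\in\dot\F$ for all $\xi<\kappa$, then by intersecting countably many members of $\U$ we find $H_\xi\in\U$ with $p\forces H_\xi\subset\dot C_\xi$.
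Then $p$ forces that the diagonal intersection of the $\dot C_\xi$ contains that of the $H_\xi$.

As in \cite[Lemma 38]{RT}, we work with conditions that decide which linked piece each of their coordinates belongs to.
Fix $\PP_\xi$-names $\dot g_\xi$ for maps from $\dot\QQ_\xi$ to $\omega$ whose fibers consist of pairwise compatible conditions.
Call $p$ \emph{determined} if there is $\tau_p:\suppt(p)\rightarrow\omega$ such that $p\restrict\xi\forces\dot g_\xi(p(\xi))=\tau_p(\xi)$ for all $\xi\in\suppt(p)$.
By induction on $\xi\leq\kappa$, the determined conditions are dense in $\PP_\xi$: at a successor step, decide the value of the last coordinate by a determined extension of the rest.
They have the following property.
\begin{itemize}
\item[$(*)$] If $p,p'$ are determined, $\tau_p\cup\tau_{p'}$ is a function, and $q\in\PP_\mu$ extends $p\restrict\mu$ and $p'\restrict\mu$, then $q,p,p'$ have a common extension.
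\end{itemize}
Indeed, extend $q$ along the finite set $(\suppt(p)\cup\suppt(p'))\setminus\mu$ in increasing order.
At a coordinate in just one support, copy the given entry.
At a coordinate in both, the condition built so far forces the two entries to be compatible, so use a name for a common extension.

Now let $n\geq1$, and suppose $p$ forces that $\dot Z\subset[\kappa]^{n+1}$ is positive.
It suffices to find an extension of $p$ forcing that there is a set $A$ as in Definition~\ref{def:linked}.
Color $b\in[\kappa]^{n+1}$ according to whether some extension of $p$ forces $b\in\dot Z$, and take a homogeneous $H\in\U$.
Since $p$ forces that $\dot Z$ meets $[H]^{n+1}$, such an extension exists for every $b\in[H]^{n+1}$.
So for $\beta\in H$ and $e\in[H]^n$ with $\beta<e$, we can choose a determined $p_{\beta,e}\leq p$ forcing $e\in\dot Z_\beta$.
Write $\tau_{\beta,e}$ for $\tau_{p_{\beta,e}}$.
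We may assume that $H$ consists of limit ordinals above $\suppt(p)$.
We shrink $H$ within $\U$ so that, for all $\beta,\gamma\in H$ and $e\in[H]^n$:
\begin{enumerate}
\item if $\beta<e$, then $p_{\beta,e}\restrict\min(e)$ is a condition $r_\beta$ depending only on $\beta$;
\item if $\beta<\gamma<e$, then $\tau_{\beta,e}\cup\tau_{\gamma,e}$ is a function.
\end{enumerate}
For (1), fix $\beta$.
The condition $p_{\beta,e}\restrict\min(e)$ lies in $\PP_\nu$ for some $\nu<\min(e)$.
By Rowbottom's theorem we can make first $\nu$, and then the condition itself, independent of $e$, because $|\PP_\nu|<\kappa$.
Now take a diagonal intersection over $\beta$.
For (2), make $H$ homogeneous for the truth value of the statement.
Take $e\in[H]^n$ with uncountably many $\beta\in H$ below it.
By the $\Delta$-system lemma, two of the finite functions $\tau_{\beta,e}$ agree on their common domain, so the homogeneous value is ``true''.

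Let $\dot A$ name $\{\beta\in H:r_\beta\in G\}$.
Some extension of $p$ forces $|\dot A|=\kappa$.
Otherwise, by the c.c.c., $p$ would force $\dot A\subset\nu$ for a fixed $\nu<\kappa$.
This is impossible, since for $\beta\in H\setminus\nu$ the condition $r_\beta$ extends $p$ and forces $\beta\in\dot A$.

Finally, let $\beta<\gamma$ be in $H$ and let $q$ be any common extension of $r_\beta$ and $r_\gamma$.
Choose $e\in[H]^n$ above $\gamma$ and above $\suppt(q)$.
By (1), (2), and $(*)$ with $\mu=\min(e)$, the conditions $q,p_{\beta,e},p_{\gamma,e}$ have a common extension, and it forces $e\in\dot Z_\beta\cap\dot Z_\gamma$.
By density, it is forced that $\dot Z_\beta\cap\dot Z_\gamma\neq\emptyset$ for all $\beta<\gamma$ in $\dot A$.
\end{proof}

We turn to the partition argument.
The device of finding a pair of color $1$ among the indices of pairwise intersecting sections is taken from the proof of \cite[Lemma 42]{RT}.

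\begin{Lemma}\label{lem:interpolate}
Let $\F$ be a normal filter on $\kappa$ with linked sections, and let $c:[\kappa]^2\rightarrow2$ have no $0$-homogeneous set of size $\kappa$.
Then each $C\in\F$ has a subset $C'\in\F$ with the following property.
If $a<b$ are finite, $\emptyset\neq b\subset C'$, and $a\cup b$ is $1$-homogeneous, then
\begin{itemize}
\item[$(\dagger)$] there is $\beta\in C$ such that $a<\beta<b$ and $a\cup\{\beta\}\cup b$ is $1$-homogeneous.
\end{itemize}
\end{Lemma}

\begin{proof}
Fix a finite $a\subset\kappa$ and $n<\omega$.
Let $Z$ be the set of all $b\in[C]^{n+1}$ such that $a<b$ and $a\cup b$ is $1$-homogeneous, but $(\dagger)$ fails.
Suppose $Z$ is positive, and take $A$ as in Definition~\ref{def:linked}.
There are $\beta<\gamma$ in $A$ with $c(\{\beta,\gamma\})=1$, and there is $e\in Z_\beta\cap Z_\gamma$.
Both $a\cup\{\beta\}\cup e$ and $a\cup\{\gamma\}\cup e$ are $1$-homogeneous, and hence so is their union.
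Thus $\beta$ witnesses $(\dagger)$ for $b=\{\gamma\}\cup e$, although $b\in Z$.

So $Z$ is not positive, and there is $C_{a,n}\in\F$ with $Z\cap[C_{a,n}]^{n+1}=\emptyset$.
The set
\[
C'=\{\gamma\in C:\gamma\in C_{a,n}\text{ for all finite }a\subset\gamma\text{ and all }n<\omega\}
\]
belongs to $\F$.
It is as required, because $a<b\in[C']^{n+1}$ implies $b\subset C_{a,n}$.
\end{proof}

As in \cite[Theorem 44]{RT}, the homogeneous set is now built one point at a time, following an enumeration of its order type.

\begin{Theorem}\label{thm:filter}
If $\kappa$ carries a normal filter with linked sections, then $\kappa\rightarrow(\kappa,\alpha)^2$ for all $\alpha<\omega_1$.
\end{Theorem}

\begin{proof}
Let $\F$ be the filter, let $\omega\leq\alpha<\omega_1$, and suppose $c:[\kappa]^2\rightarrow2$ has no $0$-homogeneous set of size $\kappa$.
Define a decreasing sequence $\langle C_\xi:\xi\leq\alpha\rangle$ in $\F$ by letting $C_0=\kappa$, letting $C_{\xi+1}=(C_\xi)'$ as in Lemma~\ref{lem:interpolate}, and taking intersections at limits.

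List the ordinals $\xi\leq\alpha$ in a sequence of length $\omega$, beginning with $\alpha$.
In that order we choose points $x_\xi\in C_\xi$, keeping the chosen points $1$-homogeneous and increasing in $\xi$.
Let $x_\alpha\in C_\alpha$ be arbitrary.
When $\xi<\alpha$ comes up, let $a$ consist of the points already chosen with index below $\xi$, and $b$ of those with index above $\xi$.
Then $x_\alpha\in b\subset C_{\xi+1}$, so $(\dagger)$ provides $x_\xi\in C_\xi$.
In the end $\{x_\xi:\xi\leq\alpha\}$ is $1$-homogeneous of order type $\alpha+1$.
\end{proof}

\begin{Cor}[{\cite[Corollary 45]{RT}}]\label{cor:model}
If $\kappa$ is measurable, then some c.c.c.\ extension satisfies $\MA(\sigma\text{-linked})$, $\add(\mathcal N)=\bb=\cc=\kappa$, and $\kappa\rightarrow(\kappa,\alpha)^2$ for all $\alpha<\omega_1$.
\end{Cor}

\begin{proof}
Use the usual finite support iteration of length $\kappa$ in which, by bookkeeping, every $\sigma$-linked poset of size less than $\kappa$ is treated cofinally often.
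Since $\kappa$ is inaccessible, the names can be chosen so that $|\PP_\xi|<\kappa$ for all $\xi<\kappa$.
The standard consistency proof for Martin's axiom \cite[Chapter VIII]{Kun} shows that $\cc=\kappa$ and $\MA(\sigma\text{-linked})$ hold in the extension.
Amoeba forcing and Hechler forcing are $\sigma$-linked, so both $\add(\mathcal N)$, the additivity of Lebesgue measure, and $\bb$ equal $\cc$.
The partition relation follows from Lemma~\ref{lem:forcing} and Theorem~\ref{thm:filter}.
\end{proof}

We finish by recovering the general theorem on ideals.
For a normal ideal $\I$ on $\kappa$, the \emph{Fubini powers} $\I^n$ on $[\kappa]^n$ are defined by $\I^1=\I$, identifying $[\kappa]^1$ with $\kappa$, and
\[
Z\in\I^{n+1}\iff\{\beta<\kappa:Z_\beta\notin\I^n\}\in\I.
\]
The poset of sets outside $\I^n$ is \emph{$\kappa$-Knaster} if every $\kappa$-sequence of such sets has a subsequence of length $\kappa$ whose pairwise intersections are outside $\I^n$.

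\begin{Cor}[{\cite[Theorem 44]{RT}}]\label{cor:ideal}
Let $\I$ be a normal ideal on $\kappa$, and suppose that the poset of sets outside $\I^n$ is $\kappa$-Knaster whenever $1\leq n<\omega$.
Then $\kappa\rightarrow(\kappa,\alpha)^2$ for all $\alpha<\omega_1$.
\end{Cor}

\begin{proof}
Each $Z\in\I^n$ is disjoint from $[C]^n$ for some $C\in\I^*$.
This is clear for $n=1$.
If $Z\in\I^{n+1}$, then by induction, for each $\beta$ in some $B\in\I^*$ there is $C_\beta\in\I^*$ with $Z_\beta\cap[C_\beta]^n=\emptyset$.
Take $C=\{\gamma\in B:\gamma\in C_\beta\text{ for all }\beta\in B\cap\gamma\}$.

Hence if $n\geq1$ and $Z\subset[\kappa]^{n+1}$ is positive for $\I^*$, then $Z\notin\I^{n+1}$, and so $Z_\beta\notin\I^n$ for $\kappa$ many $\beta$.
By the Knaster property, $\kappa$ many of these sections pairwise intersect.
Thus $\I^*$ has linked sections, and Theorem~\ref{thm:filter} applies.
\end{proof}

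The argument of Lemma~\ref{lem:forcing} uses the normal measure in every finite dimension.
It does not settle the question of Raghavan and Todorcevic \cite[Question 46]{RT} whether a weakly compact cardinal suffices for the consistency of $\bb\rightarrow(\bb,\alpha)^2$ for all $\alpha<\omega_1$.

\begin{thebibliography}{99}

\bibitem{CGW}
W.~Chen, S.~Garti, and T.~Weinert, \emph{Cardinal characteristics of the continuum and partitions}, arXiv:1801.00238.

\bibitem{EHMR}
P.~Erd\H{o}s, A.~Hajnal, A.~M\'at\'e, and R.~Rado, \emph{Combinatorial set theory: partition relations for cardinals}, North-Holland, Amsterdam, 1984.

\bibitem{Haj}
A.~Hajnal, \emph{Some results and problems on set theory}, Acta Math. Acad. Sci. Hungar. \textbf{11} (1960), 277--298.

\bibitem{Kan}
A.~Kanamori, \emph{The higher infinite}, second ed., Springer, Berlin, 2003.

\bibitem{Kun}
K.~Kunen, \emph{Set theory: an introduction to independence proofs}, North-Holland, Amsterdam, 1980.

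\bibitem{RT14}
D.~Raghavan and S.~Todorcevic, \emph{Combinatorial dichotomies and cardinal invariants}, Math. Res. Lett. \textbf{21} (2014); arXiv:1305.5783.

\bibitem{RT}
D.~Raghavan and S.~Todorcevic, \emph{Suslin trees, the bounding number, and partition relations}, Israel J. Math. \textbf{225} (2018); arXiv:1602.07901.

\bibitem{T83}
S.~Todorcevic, \emph{Forcing positive partition relations}, Trans. Amer. Math. Soc. \textbf{280} (1983), 703--720.

\bibitem{T86}
S.~Todorcevic, \emph{Reals and positive partition relations}, Stud. Logic Found. Math., vol.~114, North-Holland, Amsterdam, 1986, pp.~159--169.

\bibitem{T89}
S.~Todorcevic, \emph{Partition problems in topology}, Contemp. Math., vol.~84, Amer. Math. Soc., Providence, RI, 1989.

\end{thebibliography}

\end{document}
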